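\documentclass{amsart}

\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Ku}{\mathcal{K}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Mat}{\operatorname{Mat}}

\begin{document}

\title[Galois Groups of Hypersurface Complements]{Galois Groups of Hypersurface Complements in Characteristic $p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the finite quotients of the fundamental group of the complement of a strict normal crossings divisor in $\PP^n$, in characteristic $p$. For $n\ge 3$ we determine exactly which complements satisfy Abhyankar's conjecture. In particular, the conjecture fails for every smooth hypersurface whose degree is not a power of $p$. We then prove the criterion that replaces it for smooth hypersurfaces of prime power degree, when the dimension is large compared to the group.
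\end{abstract}

\maketitle

\section{Introduction}

In \cite{Ab57} Abhyankar proposes a rule for deciding which finite groups are Galois groups of \'etale covers of an affine variety $U$ in characteristic $p$. Write $p(G)$ for the subgroup of $G$ generated by its $p$-subgroups. The rule is that $G$ should occur over $U$ as soon as $G/p(G)$ does (see \cite{HOPS}, Conjecture 3.1 and Section 6). For the affine line this was proved by Serre \cite{Se90} when $G$ is solvable, and by Raynaud \cite{Ra} in general. Harbater \cite{Ha} proved it for all smooth affine curves.

In higher dimension the basic examples are the complements of normal crossings divisors, in a formal polydisc or in projective space \cite{Ab59, Ab97}. Harbater and van der Put \cite{HvdP} showed that the conjecture fails, for instance, for three lines in the plane. Their obstruction comes from the inertia group at a point where branches of the divisor cross, and it is empty when $G/p(G)$ is cyclic. For a single smooth branch, Harbater and Stevenson \cite{HS} proved that the local conjecture is true. The corresponding global problem, for a smooth hypersurface in $\PP^n$, has to our knowledge remained open.

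Our treatment of it rests on a fact about finite groups: {\em a cohomology class of degree at least three on a group of order prime to $p$ can always be killed by an extension whose kernel is generated by $p$-groups.} Such a class may very well survive in the \'etale cohomology of $U$, and in that case the extension does not occur over $U$. This leads to

\begin{thm}
Let $n\ge 3$, and let $D\subset\PP^n$ be a strict normal crossings divisor with components of degrees $d_1,\dots,d_t$. Abhyankar's conjecture holds for $\PP^n\setminus D$ if and only if $t\le 2$ and $\gcd(d_1,\dots,d_t)$ is a power of $p$. In all other cases it fails for a solvable group (Theorem \ref{T:classification}).
\end{thm}

The new case is $t=1$. When $t\ge2$ we follow \cite{Ha} and \cite{HvdP}.

For a smooth hypersurface of degree $d$, the conjecture asks only that $G/p(G)$ have a generator of order dividing $d$. What matters in large dimension is whether such a generator can be found in $G$ itself:

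\begin{thm}
Let $D\subset\PP^n$ be a smooth hypersurface whose degree $d$ is a prime power, and suppose $n$ is large compared to $d$ and $|G|$. Then $G$ occurs over $\PP^n\setminus D$ if and only if $G$ is generated by $p(G)$ and one element $a$ with $a^d=1$ (Theorem \ref{T:stable}, where the bound on $n$ is explicit).
\end{thm}

A bound on $n$ is needed, because hypersurfaces of the same degree and of different dimensions have different sets of Galois groups, unless the degree is a power of $p$ (Theorem \ref{T:dimension}). Two questions are not settled here. We do not decide the conjecture for a smooth {\em plane} curve whose degree is not a power of $p$. And when $d$ has two prime factors other than $p$, we obtain a necessary condition and a sufficient condition, but not a criterion.

There are two parts. The first contains the cohomological obstruction and the classification. The second treats large dimension, using $K$-theory in one direction and a construction of covers of the line in the other. The patching needed for that construction is done in the appendix.

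\tableofcontents

\section{Review and Conventions}\label{S:review}

We work over an algebraically closed field $k$ of characteristic $p>0$. The letter $\ell$ always denotes a prime different from $p$. The integer $1$ counts as a power of $p$.

A finite group $G$ is {\em quasi-$p$} if $p(G)=G$. In general $G/p(G)$ is the largest quotient of $G$ of order prime to $p$. A {\em $p'$-element} is an element of order prime to $p$.

A {\em $G$-cover} of a connected scheme $U$ is a $G$-torsor over $U$; it is allowed to be disconnected. Its {\em monodromy group} is the image of the corresponding homomorphism $\pi_1(U)\to G$. Monodromy groups and inertia groups are defined up to conjugation. We write $\pi_A(U)$ for the set of finite quotients of $\pi_1(U)$, and $\Pi(U)$ for its maximal prime-to-$p$ quotient.

\begin{defn}
We say that $U$ {\sl satisfies Abhyankar's conjecture} if every finite group $G$ with $G/p(G)\in\pi_A(U)$ belongs to $\pi_A(U)$.
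\end{defn}

A $G$-cover of $U$ turns a finite $G$-module $M$ into an \'etale sheaf, and gives pull-back maps $H^i(G,M)\to H^i(U,M)$. These are compatible with inflation and with cup products.

\subsection{Covers of the line}

We use the theorems of Raynaud \cite{Ra} and Harbater \cite{Ha} in the following form.

\begin{thm}\label{T:RH}
A finite group $G$ lies in $\pi_A(\A^1)$ if and only if it is quasi-$p$. It lies in $\pi_A(\Gm)$ if and only if $G/p(G)$ is cyclic.
\end{thm}

\subsection{Complements of hypersurfaces}

Let $n\ge2$ and $t\ge1$. Let $D=D_1\cup\dots\cup D_t\subset\PP^n$ be a strict normal crossings divisor, where $D_i=\{F_i=0\}$ is smooth of degree $d_i$, and put $U=\PP^n\setminus D$. By Abhyankar \cite{Ab59}, the group $\Pi(U)$ is abelian and is generated by the inertia groups of the $D_i$. More precisely,
\begin{equation}\label{E:Pi}
\Pi(U)\cong\text{the prime-to-$p$ completion of }\ \ZZ^t/\ZZ(d_1,\dots,d_t).
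\end{equation}
When $t=1$ we drop the indices, and we write $e$ for the prime-to-$p$ part of $d$. Thus $\Pi(U)\cong\ZZ/e$.

We need two maps from $U$ to a curve.

\begin{lem}\label{L:pencil}
Consider one of the following maps.
\begin{itemize}
\item[$\mathbf{i})$] $t=1$, and $f=x_0^d/F\colon U\to\A^1$, where $x_0$ is a linear form not dividing $F$.
\item[$\mathbf{ii})$] $t=2$, and $f=F_1^{d_2/g}/F_2^{d_1/g}\colon U\to\Gm$, where $g=\gcd(d_1,d_2)$.
\end{itemize}
Then a connected Galois cover of $\Gm$ has connected pull-back to $f^{-1}(\Gm)$.
\end{lem}

\begin{proof}
In case $(\mathbf{i})$, the generic fiber of $f$ is open in the hypersurface $\lambda F=x_0^d$ over $k(\lambda)$. This hypersurface is integral, and any point of $D\cap\{x_0=0\}$ is a smooth rational point on it. So it is geometrically integral, which gives the claim.

In case $(\mathbf{ii})$, suppose the pull-back is disconnected. Then $f$ lifts to a connected \'etale cover $C\to\Gm$ of degree greater than one. The curve $C$ is dominated by $U$, so it is rational, and $\OO(C)^*/k^*$ embeds in $\OO(U)^*/k^*$. The latter group is infinite cyclic, generated by $f$. Hence $C\cong\Gm$ and $f$ is a coordinate on $C$, a contradiction.
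\end{proof}

\part{Basic results}

\section{Killing Cohomology Classes}\label{S:killing}

In this section we establish the fact about finite groups that was mentioned in the introduction. First we need quasi-$p$ groups with suitable centers.

\begin{lem}\label{L:S}
Let $m\ge2$ be prime to $p$. There is a solvable quasi-$p$ group $S$ with a central subgroup $Z_0\cong\ZZ/m$. If $m$ is prime, we can arrange that no non-trivial element of $Z_0$ is a commutator of two elements of $S$.
\end{lem}

\begin{proof}
Let $\langle\sigma\rangle$ be cyclic of order $p$, let $W$ be the augmentation ideal of $(\ZZ/m)[\langle\sigma\rangle]$, and let $W^*$ be its dual. Both are free over $\ZZ/m$ of rank $p-1$, and $\sigma-1$ is invertible on both. For $r\ge1$, put $Z=\Mat_r(\ZZ/m)$, and make $N=W^r\times(W^*)^r\times Z$ into a group by
$$(v,\phi,z)(v',\phi',z')=\big(v+v',\ \phi+\phi',\ z+z'+(\phi_i(v'_j))_{i,j}\big).$$
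Then $Z$ is central and $[N,N]=Z$. The element $\sigma$ acts on $N$, trivially on $Z$. Let $S=N\rtimes\langle\sigma\rangle$. The group $p(S)\cap N$ contains $[N,\sigma]$, so it maps onto $N/Z$. It therefore contains $[N,N]$, and is all of $N$. Thus $S$ is quasi-$p$, and any cyclic subgroup $Z_0\subset Z$ of order $m$ proves the first assertion.

The number of commutators in $S$ is at most $|S/Z|^2=p^2m^{4r(p-1)}$. If $m$ is prime, $Z$ has $(m^{r^2}-1)/(m-1)$ subgroups of order $m$, and any two of them meet trivially. For large $r$, one of them contains no non-trivial commutator.
\end{proof}

The next proof is a variant of the realization of three-dimensional classes by non-abelian kernels, due to Eilenberg and MacLane \cite{EM}.

\begin{prop}\label{P:kill}
Let $T$ be a finite group and $M$ a finite $T$-module, both of order prime to $p$. Let $\omega\in H^i(T,M)$, with $i\ge3$. Then there is a finite group $G$, with $p(G)$ solvable and $G/p(G)=T$, such that $\omega$ inflates to zero in $H^i(G,M)$.
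\end{prop}

\begin{proof}
Choose $m\ge2$ prime to $p$ with $mM=0$. As an abelian group, $M$ embeds in a power of $\ZZ/m$. So, as a $T$-module, it embeds in $A=(\ZZ/m)^X$ for some finite free $T$-set $X$. The module $A$ has no higher cohomology. Hence $\omega=\delta c$ for some $c\in H^{i-1}(T,A/M)$, where $\delta$ is the connecting map. Any extension that kills $c$ also kills $\omega$, so by induction we may assume $i=3$.

Let $\tilde T$ be the extension of $T$ by $A/M$ with class $c$. Take $S$ as in Lemma \ref{L:S}. The group $T$ permutes the factors of $S^X$, and $A=Z_0^X$ is a central subgroup of $S^X$. Let $\tilde T$ act on $S^X$ through $T$, and form $E=S^X\rtimes\tilde T$. The pairs $(-\alpha,\bar\alpha)$, where $\alpha\in A$ and $\bar\alpha$ is its image in $A/M\subset\tilde T$, form a subgroup $A'\cong A$ of $E$. This subgroup is centralized by $S^X$, and $\tilde T$ acts on it by the given action of $T$ on $A$. In particular it is normal. Put
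$$G=E/A'.$$
The image of $S^X$ in $G$ is a solvable normal quasi-$p$ subgroup with quotient $T$. So it equals $p(G)$.

The projection $E\to\tilde T$ gives a commutative diagram
$$\begin{array}{ccccccccc}
1&\to&A&\to&E&\to&G&\to&1\\
&&\downarrow&&\downarrow&&\downarrow\\
1&\to&A/M&\to&\tilde T&\to&T&\to&1.
\end{array}$$
It shows that the inflation of $c$ to $G$ comes from $H^2(G,A)$. So its image under $\delta$, which is the inflation of $\omega$, is zero.
\end{proof}

This gives an obstruction that applies to any variety.

\begin{thm}\label{T:obstruction}
Let $U$ be a connected variety such that $\Pi(U)$ is topologically finitely generated. Suppose that the map
$$H^i(\Pi(U),M)\to H^i(U,M)$$
is non-zero for some $i\ge3$ and some finite $\Pi(U)$-module $M$ of order prime to $p$. Then Abhyankar's conjecture fails for $U$, and it fails for a group $G$ with $p(G)$ solvable.
\end{thm}

\begin{proof}
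Let $N$ be the intersection of the open normal subgroups of $\Pi(U)$ of index at most $b$. It is open. Let $\rho\colon\Pi(U)\to T$ be the quotient by $N$. For large $b$, the module $M$ is a $T$-module, and some $\omega\in H^i(T,M)$ has non-zero pull-back to $U$.

The group $T$ embeds in a product of groups of order at most $b$. So every surjection $\Pi(U)\to T$ kills $N$, and has the form $\alpha\circ\rho$ for an automorphism $\alpha$ of $T$. Apply Proposition \ref{P:kill} to the direct sum, over all $\alpha$, of the classes
$$(\alpha^{-1})^*\omega\in H^i(T,(\alpha^{-1})^*M).$$
We get a group $G$ with $G/p(G)=T\in\pi_A(U)$. A surjection $\pi_1(U)\to G$ would induce some $\alpha\circ\rho$. Then $\rho^*\omega=(\alpha\circ\rho)^*(\alpha^{-1})^*\omega$ would vanish on $U$, which it does not.
\end{proof}

\section{Cohomology of the Complement of a Smooth Hypersurface}

We now verify the hypothesis of Theorem \ref{T:obstruction} in the case of interest. The following statement is of Borsuk--Ulam type: up to degree $n$, the complement detects the cohomology of a cyclic group, as a lens space does.

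\begin{prop}\label{P:injective}
Let $U$ be the complement of a smooth hypersurface $D\subset\PP^n$ of degree $d$, with $n\ge3$, and let $\ell$ divide $e$. For any surjection $\pi_1(U)\to\ZZ/e$, the map
$$H^i(\ZZ/e,\FF_\ell)\to H^i(U,\FF_\ell)$$
is injective for $i\le n$.
\end{prop}

\begin{proof}
We identify $\mu_\ell$ with $\FF_\ell$ and omit the coefficients. Let $h\in H^2(\PP^n)$ be the hyperplane class. We use the Gysin sequence
$$H^{i-2}(D)\to H^i(\PP^n)\to H^i(U)\xrightarrow{\ \partial\ }H^{i-1}(D),$$
whose maps commute with multiplication by $h$. We also use the weak Lefschetz theorem: $H^j(\PP^n)\to H^j(D)$ is bijective for $j<n-1$ and injective for $j=n-1$ (see \cite{Mi}, VI.5 and VI.7).

Let $x$ generate $H^1(\ZZ/e)$, and let $y\in H^2(\ZZ/e)$ be the class of the extension $\ZZ/e\ell$. Then $y^j$ generates $H^{2j}(\ZZ/e)$, and $xy^j$ generates $H^{2j+1}(\ZZ/e)$. We use the same letters for the pull-backs to $U$.

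On $U$ we have $x\ne0$. Since $H^1(\PP^n)=0$, the residue $\partial x$ is a non-zero element of $H^0(D)=\FF_\ell$. We also have $y\neq0$ on $U$. Otherwise our surjection would lift to a surjection onto $\ZZ/e\ell$, contrary to (\ref{E:Pi}). As $n\ge3$, the group $H^1(D)$ vanishes. So $y$ is a non-zero multiple of $h|_U$.

Suppose $2\le 2j\le n$. Then $H^{2j-2}(D)$ is spanned by $h^{j-1}|_D$, whose image in $H^{2j}(\PP^n)$ is $dh^j=0$. So $h^j|_U\ne0$. Suppose next that $2j+1\le n$. Then $\partial(x\cdot h^j)=\partial x\cdot h^j|_D$, and this is non-zero because $2j\le n-1$.
\end{proof}

\section{Classification of Complements Satisfying the Conjecture}

We first recall the obstruction of Harbater and van der Put \cite{HvdP}, in the case that we need. Groups that violate their condition are given in that paper and in its appendix by Guralnick. We include a construction that works for all $p$ and $\ell$.

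\begin{prop}\label{P:crossing}
Let $U$ be the complement of a strict normal crossings divisor in $\PP^n$, with $n\ge2$. If $(\ZZ/\ell)^2\in\pi_A(U)$, then Abhyankar's conjecture fails for $U$ and for a solvable group.
\end{prop}

\begin{proof}
Put $T=(\ZZ/\ell)^2$, and suppose $G\in\pi_A(U)$ has $G/p(G)=T$. We claim that some abelian subgroup of $G$ maps onto $T$. The inertia groups of the $D_i$ in $T$ are cyclic and generate $T$. So two of them, say those of $D_1$ and $D_2$, already generate it. At a general point of $D_1\cap D_2$, take a transversal formal surface $\Spec k[[u,v]]$ on which $D$ has equation $uv=0$. The absolute Galois group of $k((u))((v))$ then maps onto $T$. This Galois group is an extension of an abelian prime-to-$p$ group by a pro-$p$ group. The Schur--Zassenhaus theorem, applied to its image in $G$, proves the claim.

Now take $S$ and $Z_0$ as in the second assertion of Lemma \ref{L:S}, with $m=\ell$. Let $E$ be non-abelian of order $\ell^3$, and let $G$ be the central product of $S$ and $E$ in which $Z_0$ is identified with the center of $E$. Then $G$ is solvable and $G/p(G)=T$. Suppose $sx$ and $s'x'$ commute and map to generators of $T$, where $s,s'\in S$ and $x,x'\in E$. Then $[s,s']=[x,x']^{-1}$ is a non-trivial element of $Z_0$, which is impossible. So $G\notin\pi_A(U)$.
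\end{proof}

\begin{thm}\label{T:classification}
Let $D\subset\PP^n$ be a strict normal crossings divisor with components of degrees $d_1,\dots,d_t$, where $t\ge1$. Assume that $n\ge3$, or that $n=2$ and $t\ge2$. Put $U=\PP^n\setminus D$. The following are equivalent:
\begin{itemize}
\item[$\mathbf{i})$] $U$ satisfies Abhyankar's conjecture.
\item[$\mathbf{ii})$] Every solvable group $G$ with $G/p(G)\in\pi_A(U)$ belongs to $\pi_A(U)$.
\item[$\mathbf{iii})$] $t\le2$, and $\gcd(d_1,\dots,d_t)$ is a power of $p$.
\end{itemize}
\end{thm}

\begin{proof}
Clearly $(\mathbf{i})$ implies $(\mathbf{ii})$. Assume $(\mathbf{iii})$. By (\ref{E:Pi}), the group $\Pi(U)$ is trivial if $t=1$ and procyclic if $t=2$. So $(\mathbf{i})$ follows from Theorem \ref{T:RH} and Lemma \ref{L:pencil}.

Assume that $(\mathbf{iii})$ fails. If $t\ge2$, then (\ref{E:Pi}) shows that $(\ZZ/\ell)^2\in\pi_A(U)$ for some $\ell$, and Proposition \ref{P:crossing} shows that $(\mathbf{ii})$ fails. If $t=1$, then $n\ge3$ and $\Pi(U)\cong\ZZ/e$ with $e>1$. Let $\ell$ divide $e$. By Proposition \ref{P:injective}, the hypothesis of Theorem \ref{T:obstruction} holds with $i=3$ and $M=\FF_\ell$. The resulting group $G$ is solvable, since $p(G)$ is solvable and $G/p(G)$ is cyclic.
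\end{proof}

\section{Application and Examples}

The conjecture predicts that the Galois groups over the complement of a smooth hypersurface depend only on its degree. In fact, once the degree is given, they determine the dimension. Compare the case of affine spaces, whose fundamental groups are pairwise non-isomorphic but have the same finite quotients \cite{Ac}.

\begin{thm}\label{T:dimension}
Let $2\le n<n'$. Let $U\subset\PP^n$ and $U'\subset\PP^{n'}$ be complements of smooth hypersurfaces of the same degree $d$, which is not a power of $p$. Then some group in $\pi_A(U)$ does not belong to $\pi_A(U')$.
\end{thm}

\begin{proof}
By Achinger's theorem \cite{Ac}, the \'etale cohomology of a connected affine $\FF_p$-scheme, with finite locally constant coefficients, is the cohomology of its fundamental group. Let $\ell$ divide $e$. Since $U$ is affine of dimension $n$, we get $H^{n+1}(\pi_1(U),\FF_\ell)=0$. So the surjection $\pi_1(U)\to\ZZ/e$ factors through a finite quotient $G$ on which $H^{n+1}(\ZZ/e,\FF_\ell)$ inflates to zero. As $3\le n+1\le n'$, Proposition \ref{P:injective} shows that $G\notin\pi_A(U')$.
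\end{proof}

\begin{ex}{\it The complement of a quadric.}
Let $p$ be odd and $d=2$. In the proof of Proposition \ref{P:kill}, take $T=\ZZ/2$, $M=\FF_2$, $A=\FF_2[T]$ and $\tilde T=\ZZ/4$, and use $S=\SL_2(\FF_p)$, at the cost of solvability when $p>3$. The resulting group $G$ is generated by the central product of two copies of $\SL_2(\FF_p)$ and an element that interchanges them and whose square is the central involution. We have $G/p(G)=\ZZ/2$, but $G$ does not occur over the complement of a smooth quadric in $\PP^n$ for any $n\ge3$. When $p=3$ its order is $576$.
\end{ex}

\begin{ex}{\it Homogeneous spaces.}
Let $\Gamma\ne1$ be a finite subgroup of $\SL_2(k)$ of order prime to $p$, and let $U=\SL_2/\Gamma$. The variety $\SL_2$ is an affine line bundle over $\A^2\setminus\{0\}$. So $\Pi(U)=\Gamma$, and $H^j(\SL_2,\FF_\ell)=0$ for $j=1,2$. By the Hochschild--Serre spectral sequence, $H^3(\Gamma,M)$ injects into $H^3(U,M)$ for every finite $\FF_\ell[\Gamma]$-module $M$. If $\ell$ divides $|\Gamma|$, this group is non-zero for some $M$. Hence $U$ does not satisfy Abhyankar's conjecture.
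\end{ex}

\part{Further results}

In this part $D\subset\PP^n$ is a smooth hypersurface of degree $d$, with $n\ge2$, and $U$ is its complement. We fix the group $G$ and let $n$ grow. Section \ref{S:K} gives a necessary condition for $G$ to occur. Section \ref{S:line} constructs covers of the line. The two are combined in Theorem \ref{T:stable}.

\section{A Necessary Condition in Large Dimension}\label{S:K}

We replace cohomology by the Grothendieck ring of vector bundles. The use of $K$-theory and Adams operations in problems of Borsuk--Ulam type is familiar in topology; see for instance \cite{St, Ba}. Here the computation is made possible by the linear spaces contained in $D$.

\begin{lem}\label{L:linear}
If $n\ge r+\binom{r+d-1}{r}$, then $D$ contains a linear space of dimension $r$.
\end{lem}

\begin{proof}
Suppose $D$ contains the span of independent vectors $v_1,\dots,v_j$, with $j\le r$. Let $v$ vary in a complementary $\PP^{n-j}$. As a polynomial in $s_1,\dots,s_j$, the expression $F(s_1v_1+\dots+s_jv_j+v)$ has degree less than $d$. Its $\binom{j+d-1}{j}$ coefficients are forms of positive degree in $v$. There are at most $n-j$ of them, so they have a common zero.
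\end{proof}

\begin{lem}\label{L:K}
The group $K_0(U)$ is spanned by the classes of the $\OO(j)$. If $D$ contains a linear space of dimension $r$, there is a ring homomorphism
$$\theta\colon K_0(U)\to\ZZ[\tau]/\big((\tau-1)^{r+1},\ \tau^d-1\big),\qquad \theta(\OO(1))=\tau.$$
\end{lem}

\begin{proof}
Let $i\colon D\to\PP^n$ be the inclusion. Since $D$ is smooth, we have an exact sequence
$$K_0(D)\xrightarrow{\ i_*\ }K_0(\PP^n)\to K_0(U)\to0.$$
This gives the first assertion. Let $\Lambda\subset D$ be the linear space, so that $K_0(\Lambda)=\ZZ[\tau]/(\tau-1)^{r+1}$. For $\alpha\in K_0(D)$ we have $i^*i_*\alpha=(1-[\OO(-d)])\alpha$. So the restriction map $K_0(\PP^n)\to K_0(\Lambda)$ takes the image of $i_*$ into the ideal generated by $\tau^d-1$.
\end{proof}

\begin{prop}\label{P:necessary}
Let $G\in\pi_A(U)$. Let $q$ be the largest power of $\ell$ dividing $d$, and let $\ell^v$ be the largest power of $\ell$ dividing $|G|$. Suppose $D$ contains a linear space of dimension $r=qv$. Then there is an element $a\in G$ with $a^q=1$ whose image generates the Sylow $\ell$-subgroup of the cyclic group $G/p(G)$.
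\end{prop}

\begin{proof}
If $\ell$ does not divide $|G/p(G)|$, take $a=1$. Otherwise $v\ge1$ and $q\ge\ell$, and there is a surjective character $\chi\colon G\to\mu_\ell(k)$. We must find $a$ with $a^q=1$ and $\chi(a)\ne1$. Assume there is none.

Let $R_k(G)$ be the Grothendieck ring of finite dimensional $k[G]$-modules. Its elements are determined by their Brauer characters, which are functions on the $p'$-elements of $G$ (\cite{Se77}, Chapter 18). The Adams operation $\psi^q$ acts on these functions by the substitution $g\mapsto g^q$. So the character of $\psi^q(k[G])$ vanishes at $g$ unless $g^q=1$. Our assumption therefore says that
\begin{equation}\label{E:relation}
\psi^q(k[G])\cdot(\chi-1)=0\quad\text{in }R_k(G).
\end{equation}

A connected $G$-cover of $U$ associates a vector bundle to each $k[G]$-module. This construction is exact and commutes with tensor products and exterior powers. So it defines a ring homomorphism $R_k(G)\to K_0(U)$ that commutes with $\psi^q$. Since $\OO(U)^*=k^*$, we have $H^1(U,\mu_\ell)=\Pic(U)[\ell]$. So $\chi$ goes to a line bundle of order exactly $\ell$ in $\Pic(U)=\ZZ/d$, that is, to $\OO(jd/\ell)$ with $j$ prime to $\ell$.

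Let $\zeta$ be a primitive complex $q$-th root of unity, and put $\lambda=\zeta-1$. Setting $\tau=\zeta$ in Lemma \ref{L:K} gives a ring homomorphism
$$K_0(U)\to\ZZ[\zeta]/(\lambda^{r+1}).$$
It takes $\psi^q(\OO(i))=\OO(qi)$ to $1$ for all $i$. Hence it takes $\psi^q(E)$ to the rank of $E$, for every vector bundle $E$. It takes $\OO(jd/\ell)$ to a primitive $\ell$-th root of unity $\xi$. Thus (\ref{E:relation}) shows that $\lambda^{r+1}$ divides $|G|(\xi-1)$. But the $\lambda$-adic valuation of this number is
$$v(q-q/\ell)+q/\ell\le qv=r.$$
This is a contradiction.
\end{proof}

\section{Covers of the Line with Prescribed Tame Inertia}\label{S:line}

Fix a compatible system of primitive roots of unity $\zeta_m\in k$, for $m$ prime to $p$. Let $a\in G$ be a $p'$-element of order $m$. We denote by $\Ku_a$ the $G$-cover of $\Gm$ induced from the Kummer cover $u^m=x$ by the homomorphism $\zeta_m\mapsto a$.

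\begin{defn}
A $G$-cover of $\Gm$ has {\sl type} $a$ if it is isomorphic to $\Ku_a$ over $k((x))$.
\end{defn}

Every cover that is tame at $0$ has a type, which generates an inertia group at $0$. If $j>0$ is prime to $p$, pulling back by $x\mapsto x^j$ changes the type from $a$ to $a^j$, and does not change the wild inertia group at $\infty$.

Our aim is the following statement.

\begin{thm}\label{T:line}
Let $G$ be generated by $p(G)$ and a $p'$-element $a$. Then there is a connected $G$-cover of $\Gm$ of type $a$.
\end{thm}

When $a$ normalizes a Sylow $p$-subgroup, this comes out of Harbater's construction \cite{Ha}. That case is enough for Theorem \ref{T:RH}, where one is free to change $a$. Changing $a$ may increase its order, and we cannot allow this. We use the two techniques of Raynaud's proof \cite{Ra}, semistable reduction and rigid patching.

\begin{lem}\label{L:tail}
Suppose that $p$ divides $|G|$, and that the $p'$-element $a$ normalizes no non-trivial $p$-subgroup of $G$. Then there is a $G$-cover of $\Gm$ of type $a$ that is wildly ramified at $\infty$.
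\end{lem}

\begin{proof}
Choose $g\in G$ of order $p$, and put $H=\langle a,g\rangle$. By the Riemann existence theorem, there is a connected branched Galois cover $Y\to\PP^1$ over $\bar{\mathbb Q}$, with group $H$ and \'etale outside $\{0,1,\infty\}$, which has inertia group $\langle a\rangle$ at a point $y$ over $0$ and ramification index $p$ over $1$. Mark the points of $Y$ over $0,1,\infty$. The marked curve has a stable model $\mathcal Y$ over a complete discrete valuation ring $O$ of characteristic zero with residue field $\bar\FF_p$. We enlarge $O$ when necessary. The group $H$ acts on $\mathcal Y$.

Let $W$ be the component of the special fiber to which $y$ specializes. Since the special fiber is reduced, the inertia group at the generic point of $W$ is a $p$-group. It is normalized by $a$, because $a$ fixes $y$. So it is trivial.

The quotient $\mathcal Y/H$ is a semistable model of $\PP^1$ in which $0,1,\infty$ specialize to distinct smooth points (see \cite{Ra}, Section 6). So the residue disc of $0$ is $|x|<|c|$ for some non-zero $c\in O$, and $z=x/c$ is a coordinate on the image of $W$. Let $\mathcal Y'$ be the normalization of $\Spec O[z]$ in $Y$. By the previous paragraph it is \'etale over the generic point of the special fiber. By purity, it is branched only along the two disjoint regular divisors $z=0$ and $cz=1$.

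The generic points of these divisors have characteristic zero, so Abhyankar's lemma applies (\cite{SGA1}, XIII, 5.2 and 5.3). It says that if one of them meets the special fiber, then its ramification index is prime to $p$, and near the point of intersection the cover is \'etale locally a disjoint union of Kummer covers. The index along $cz=1$ is $p$, so $c$ is not a unit. It follows that $\mathcal Y'$ is smooth over $O$, and that its special fiber gives an $H$-cover of $\Gm$ with inertia group $\langle a\rangle$ at $0$. One of its components is birational to $W$.

Suppose this cover is tame at $\infty$. Then the normalization $\tilde W$ of $W$ is a Kummer cover of the $z$-line. So it is rational, with one point over $0$ and one over $\infty$. Since $\mathcal Y'$ is smooth, the part of $Y$ over any residue disc of $|z|\le1$ is a disjoint union of open discs. Each of them contains at most one marked point, and contains one only if it lies over $|z|<1$. By minimality of the stable model, such discs account for no components and no nodes of $\mathcal Y$. So $\tilde W$ has at most two points that are marked or lie over nodes. This contradicts stability.

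The cover is therefore wild at $\infty$. Extend scalars to $k$, induce from $H$ to $G$, and pull back by a suitable map $x\mapsto x^j$ to make the type equal to $a$.
\end{proof}

For a $G$-cover $Y$ of $\Gm$, call a $p$-subgroup $R\subset G$ {\em admissible} if some inertia group of $Y$ at $\infty$ normalizes $R$ and has its wild part inside $R$. Put $M=N_G(R)$. Over $k((1/x))$ the cover $Y$ is then induced from an $M$-cover whose quotient by $R$ is tame. This quotient is the restriction of $\Ku_b$ for some $p'$-element $b\in M/R$. With this notation we have the following result, which is proved in the appendix.

\begin{prop}\label{P:patch}
Let $Y$ be a $G$-cover of $\Gm$ of type $a$, and let $R$ be admissible for $Y$. Let $\bar Y$ be an $M/R$-cover of $\Gm$ of type $b$. Let $Z$ be a $G$-cover of $\A^1$ having an inertia group at $\infty$ contained in $R$. Then there is a $G$-cover $Y'$ of $\Gm$ of type $a$ such that:
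\begin{itemize}
\item[$\mathbf{i})$] some inertia group of $Y'$ at $\infty$ lies in $M$ and maps onto an inertia group of $\bar Y$ at $\infty$;
\item[$\mathbf{ii})$] the monodromy group of $Y'$ contains a conjugate of that of $Z$.
\end{itemize}
\end{prop}

\begin{lem}\label{L:Sylow}
For every finite group $G$ and every $p'$-element $a\in G$, there is a $G$-cover of $\Gm$ of type $a$ for which a Sylow $p$-subgroup of $G$ is admissible.
\end{lem}

\begin{proof}
We use induction on $|G|$. If $p$ does not divide $|G|$, take $\Ku_a$. Otherwise, among all covers $Y$ of type $a$ and all subgroups $R$ admissible for $Y$, choose a pair with $|R|$ maximal. Then $R\ne1$. Indeed, a $p$-subgroup normalized by $a$ is admissible for $\Ku_a$. If the only such subgroup is trivial, we use the wild inertia group of the cover in Lemma \ref{L:tail}.

Let $M$ and $b$ be as above. Since $|M/R|<|G|$, there is an $M/R$-cover $\bar Y$ of type $b$ for which a Sylow $p$-subgroup $R'/R$ of $M/R$ is admissible. Apply Proposition \ref{P:patch}, with $Z$ the trivial cover. The resulting cover $Y'$ has an inertia group $I'\subset M$ at $\infty$ that normalizes $R'$. As $R'$ is a Sylow $p$-subgroup of $M$, it contains the wild part of $I'$. So $R'$ is admissible for $Y'$, and $R'=R$ by maximality. Thus $R$ is a Sylow $p$-subgroup of its own normalizer, and hence of $G$.
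\end{proof}

\begin{proof}[Proof of Theorem \ref{T:line}]
Take a cover $Y$ and an admissible Sylow $p$-subgroup $R$ as in Lemma \ref{L:Sylow}. By Theorem \ref{T:RH} there is a connected $p(G)$-cover of $\A^1$. Pull it back by $x\mapsto x^j$, where $j$ is the prime-to-$p$ part of its ramification index at $\infty$. It stays connected, because $p(G)$ has no non-trivial quotient of order prime to $p$. Its inertia groups at $\infty$ are now $p$-groups, so one of them lies in $R$. Let $Z$ be the induced $G$-cover, and apply Proposition \ref{P:patch} with $\bar Y=\Ku_b$. The monodromy group of $Y'$ contains $p(G)$ and a conjugate of $a$. So it is $G$.
\end{proof}

\section{The Galois Groups in Large Dimension}

\begin{prop}\label{P:sufficient}
If $G$ is generated by $p(G)$ and an element $a$ with $a^d=1$, then $G\in\pi_A(U)$.
\end{prop}

\begin{proof}
Replacing $a$ by $a^{d/e}$, we may assume it is a $p'$-element. Pull back the cover of Theorem \ref{T:line} by $f=x_0^d/F$. By Lemma \ref{L:pencil} we get a connected $G$-cover of $U\setminus\{x_0=0\}$. The function $f$ vanishes to order $d$ along $x_0=0$, and the order of $a$ divides $d$. So the cover is unramified along this divisor, and by purity it extends to $U$.
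\end{proof}

\begin{thm}\label{T:stable}
Let $U$ be the complement of a smooth hypersurface of degree $d$ in $\PP^n$, with $n\ge2$. Assume that the prime-to-$p$ part $e$ of $d$ is a power of a prime $\ell$. Let $G$ be a finite group, let $\ell^v$ be the largest power of $\ell$ dividing $|G|$, and suppose that
$$n\ \ge\ ev+\binom{ev+d-1}{d-1}.$$
Then $G\in\pi_A(U)$ if and only if $G$ is generated by $p(G)$ and an element $a$ with $a^d=1$.
\end{thm}

\begin{proof}
Sufficiency is Proposition \ref{P:sufficient}. Conversely, let $G\in\pi_A(U)$. By (\ref{E:Pi}), $G/p(G)$ is a cyclic $\ell$-group. By Lemma \ref{L:linear}, the hypersurface contains a linear space of dimension $ev$. Proposition \ref{P:necessary}, with $q=e$, provides the element $a$.
\end{proof}

\begin{cor}
Let $p$ be odd, let $2^v$ be the largest power of $2$ dividing $|G|$, and let $n\ge\max(2,4v+1)$. Then $G$ occurs over the complement of a smooth quadric in $\PP^n$ if and only if $G$ is quasi-$p$ or is a semidirect product of a normal quasi-$p$ subgroup with $\ZZ/2$.
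\end{cor}

\begin{rem}
If $e>1$, the bound on $n$ cannot be made independent of $G$. For each $n\geq 2$, the proof of Theorem \ref{T:dimension} gives a group $G\in\pi_A(U)$, with $G/p(G)=\ZZ/e$, for which inflation from $\ZZ/e$ is not injective. The surjection $G\to\ZZ/e$ therefore has no section, and $G$ has no element $a$ as in Theorem \ref{T:stable}.
\end{rem}

\appendix

\section{Patching}

Here we prove Proposition \ref{P:patch}. The method, including the approximation lemma, is Raynaud's (\cite{Ra}, Sections 4 and 5).

Let $K\supset k$ be an algebraically closed field that is complete for a non-trivial absolute value, trivial on $k$. Given $\rho\in|K^*|$ with $\rho<1$, we cover $\PP^1_K$ by the three affinoids
$$\Delta_0=\{|x|\le\rho\},\qquad \Delta_1=\{|x-1|\le\rho\},\qquad \Omega=\{|x|\ge\rho,\ |x-1|\ge\rho\}\cup\{\infty\}.$$
The two discs are disjoint. Let $C_i$ be the circle $\Delta_i\cap\Omega$. Put $C=C_0\sqcup C_1$ and $X=\A^1_K\setminus\{0,1\}$.

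\subsection{Approximation}

\begin{lem}\label{L:Runge}
Let $R$ be a normal $p$-subgroup of a finite group $M$. Let $\bar Y$ be an $M/R$-cover of $X$, and let $T$ be an $M$-cover of $C$ with $T/R\cong\bar Y|_C$. Then $\bar Y$ lifts to an $M$-cover of $X$ whose restriction to $C$ is isomorphic to $T$.
\end{lem}

\begin{proof}
First note that $\OO(X)$ is dense in $\OO(C)$. Indeed, Laurent polynomials in $x-i$ are dense in $\OO(C_i)$, and $x^{p^j}$ tends to $0$ on $C_0$ and to $1$ on $C_1$.

By induction along a characteristic series of $R$, we may assume that $R$ is elementary abelian. Twisting $R$ by $\bar Y$ gives a locally constant sheaf $\mathcal R$ of $\FF_p$-vector spaces on $X$. Let $\mathcal E=\mathcal R\otimes_{\FF_p}\OO$ be the associated vector bundle, with its Frobenius map $\varphi$. We have an exact sequence of \'etale sheaves
$$0\to\mathcal R\to\mathcal E\xrightarrow{\ 1-\varphi\ }\mathcal E\to0.$$
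So, on each of the affine schemes $X$ and $\Spec\OO(C)$, the group $H^2(\mathcal R)$ vanishes, and $H^1(\mathcal R)$ is the cokernel of $1-\varphi$ on global sections.

It follows that $\bar Y$ has a lift. On either scheme, the isomorphism classes of lifts form a principal homogeneous space under $H^1(\mathcal R)$. It remains to see that restriction from $X$ to $C$ is surjective on $H^1(\mathcal R)$. On the Banach module $\mathcal E(C)$ we have $\|\varphi(s)\|\le\kappa\|s\|^p$ for a constant $\kappa$. So every sufficiently small $s$ is equal to $(1-\varphi)\sum_{j\ge0}\varphi^j(s)$. Since $\mathcal E(X)$ is dense in $\mathcal E(C)$, this gives the surjectivity.
\end{proof}

\subsection{Gluing}

\begin{proof}[Proof of Proposition \ref{P:patch}]
Extend scalars to $K$. The local rings of a rigid curve are henselian. So an isomorphism of covers, or a reduction of the structure group, over the local field at a point of $\PP^1$ is already defined on a small punctured disc around that point.

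In particular, we can choose $\rho$ so small that $\bar Y$ is isomorphic to $\Ku_b$ on $C_0$ and is trivial on $C_1$. For $c\in K^*$, let $Y_0$ be the pull-back of $Y$ by $x\mapsto cx$, and let $Y_1$ be the pull-back of $Z$ by $x\mapsto c(x-1)$. Kummer covers are unchanged by scaling. So $Y_0$ has type $a$, and for large $|c|$ the following hold:
\begin{itemize}
\item on $C_0$, the cover $Y_0$ is induced from an $M$-cover $T_0$ with $T_0/R\cong\Ku_b$;
\item on $C_1$, the cover $Y_1$ is induced from an $M$-cover $T_1$ with $T_1/R$ trivial;
\item on $\Delta_1$, the cover $Y_1$ has the same monodromy group as $Z$.
\end{itemize}
For the last point it is enough to have $|c|\rho\ge1$. Indeed, a connected cover of $\A^1_k$ stays connected over the closed unit disc, because its reduction is connected.

By Lemma \ref{L:Runge}, there is an $M$-cover of $X$ that lifts $\bar Y$ and restricts to $T_i$ on $C_i$. Let $Y_\infty$ be the induced $G$-cover. Extend $Y_0$ over $0$, and $Y_\infty$ over $\infty$, by normalization. Now glue $Y_0|_{\Delta_0}$, $Y_1|_{\Delta_1}$ and $Y_\infty|_\Omega$ along the two circles. By rigid GAGA \cite{FvdP}, the result is a smooth projective curve with an action of $G$ and with quotient $\PP^1_K$. It is \'etale over $\Gm$ and has type $a$. Property $(\mathbf{i})$ is read off from $\Omega$, and property $(\mathbf{ii})$ from $\Delta_1$.

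Finally, spread out the curve, the action, the map to $\PP^1$, the connected components, and the points over $0$ and $\infty$, over an integral $k$-variety. After shrinking this variety, all fibers are smooth $G$-curves that are $G$-covers over $\Gm$, with the same monodromy group, the same type, and the same inertia groups at $\infty$. The fiber over a closed point is the required cover $Y'$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ab57} S. S. Abhyankar, \emph{Coverings of algebraic curves}, Amer. J. Math. \textbf{79} (1957), 825--856.

\bibitem{Ab59} S. S. Abhyankar, \emph{Tame coverings and fundamental groups of algebraic varieties. I}, Amer. J. Math. \textbf{81} (1959), 46--94.

\bibitem{Ab97} S. S. Abhyankar, \emph{Local fundamental groups of algebraic varieties}, Proc. Amer. Math. Soc. \textbf{125} (1997), 1635--1641.

\bibitem{Ac} P. Achinger, \emph{Wild ramification and $K(\pi,1)$ spaces}, Invent. Math. \textbf{210} (2017), 453--499.

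\bibitem{Ba} T. Bartsch, \emph{On the genus of representation spheres}, Comment. Math. Helv. \textbf{65} (1990), 85--95.

\bibitem{EM} S. Eilenberg and S. MacLane, \emph{Cohomology theory in abstract groups. II. Group extensions with a non-abelian kernel}, Ann. of Math. \textbf{48} (1947), 326--341.

\bibitem{FvdP} J. Fresnel and M. van der Put, \emph{Rigid analytic geometry and its applications}, Progr. Math. 218, Birkh\"auser, 2004.

\bibitem{SGA1} A. Grothendieck, \emph{Rev\^etements \'etales et groupe fondamental (SGA 1)}, Lecture Notes in Math. 224, Springer, 1971.

\bibitem{Ha} D. Harbater, \emph{Abhyankar's conjecture on Galois groups over curves}, Invent. Math. \textbf{117} (1994), 1--25.

\bibitem{HOPS} D. Harbater, A. Obus, R. Pries, and K. Stevenson, \emph{Abhyankar's conjectures in Galois theory: current status and future directions}, Bull. Amer. Math. Soc. \textbf{55} (2018), 239--287.

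\bibitem{HvdP} D. Harbater and M. van der Put, \emph{Valued fields and covers in characteristic $p$}, with an appendix by R. Guralnick, in: Valuation theory and its applications, Vol. I, Fields Inst. Commun. 32, Amer. Math. Soc., 2002, 175--204.

\bibitem{HS} D. Harbater and K. Stevenson, \emph{Abhyankar's local conjecture on fundamental groups}, in: Algebra, arithmetic and geometry with applications, Springer, 2004, 473--485.

\bibitem{Mi} J. S. Milne, \emph{\'Etale cohomology}, Princeton University Press, 1980.

\bibitem{Ra} M. Raynaud, \emph{Rev\^etements de la droite affine en caract\'eristique $p>0$ et conjecture d'Abhyankar}, Invent. Math. \textbf{116} (1994), 425--462.

\bibitem{Se77} J.-P. Serre, \emph{Linear representations of finite groups}, Springer, 1977.

\bibitem{Se90} J.-P. Serre, \emph{Construction de rev\^etements \'etales de la droite affine en caract\'eristique $p$}, C. R. Acad. Sci. Paris S\'er. I Math. \textbf{311} (1990), 341--346.

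\bibitem{St} S. Stolz, \emph{The level of real projective spaces}, Comment. Math. Helv. \textbf{64} (1989), 661--674.

\end{thebibliography}

\end{document}
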